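\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\NC}{\operatorname{NC}}
\newcommand{\ud}{\mathrm{d}}

\newtheorem{Th}{Theorem}[section]
\newtheorem{propo}[Th]{Proposition}
\newtheorem{lem}[Th]{Lemma}
\newtheorem{rmq}[Th]{Remark}
\newtheorem{lemapp}{Lemma}
\renewcommand{\thelemapp}{A.\arabic{lemapp}}

\title[A short proof of the Taylor expansion of $R$-transforms]{A short proof of the Taylor expansion of $R$-transforms, application to remainders and odd moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60E10, 46L54}
\keywords{$R$-transform, free cumulants, Hamburger--Nevanlinna theorem}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of the theorem of Benaych-Georges which relates the moments of a probability measure to the Taylor expansion of its $R$-transform. A single identity transfers the expansion in both directions, for all orders, and identifies its coefficients. We then use this identity to compute the remainder, and to describe the measures whose $R$-transform has a real expansion with an odd number of terms.
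\end{abstract}

\maketitle

\section*{Introduction}

The $R$-transform plays for the free convolution $\boxplus$ the part that the logarithm of the Fourier transform plays for the classical one: it turns convolution into addition \cite{BV}. For a measure with compact support, it is the generating series of the free cumulants \cite{Sp}. Benaych-Georges \cite[Theorem 1.3]{BG} found what remains of this for a general measure. A moment of order $p$ gives an expansion with $p$ terms. Conversely, a real expansion with $p$ terms gives a moment of order $p$, provided that $p$ is even or that the support lies in a half-line.

The main work in \cite{BG} is to carry an expansion from a function to its inverse, when both are only defined in cones. This is done by induction on $p$, from the formula for the derivative of an inverse. It requires a Taylor formula in cones, Cauchy estimates for differentiating expansions, and Rouch\'e's theorem. A further argument, with universal polynomials, identifies the coefficients. Hazra and Maulik \cite{HM} built on this method to study remainders under regular variation, and Maejima and Sakuma \cite[Theorem 3.1]{MS} gave a quantitative form of it for two terms and small supports. We know of no other proof of the full statement.

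In this paper, no expansion is inverted or differentiated. The moment series and the cumulant series satisfy a functional equation. The analytic transforms satisfy it exactly, and their candidate Taylor polynomials satisfy it up to order $p$. We subtract one equation from the other. Since a polynomial is locally Lipschitz, the two remainders are then seen to be equivalent, up to a negligible term (lemma \ref{comparison}). This takes one line of computation, assumes no moment, and serves for both implications.

The other ingredients are classical. The functional equation for the series is due to Speicher \cite{Sp}, and the construction of the $R$-transform in cones to Bercovici and Voiculescu \cite{BV}. A first-order comparison of the two transforms is \cite[Proposition 2.5]{BP}. Lemma \ref{HN} is the Hamburger--Nevanlinna theorem \cite[Theorem 3.2.1]{Ak}, with the half-line case of \cite[Theorem 1.5]{BG}. We prove it by the usual monotone convergence argument, taking steps of two so as to treat both cases at once.

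The first section contains the definitions, the theorem and its proof. The second one gives two applications, which the proof does not use. In the appendix, we reprove the two facts taken from \cite{BV} and \cite{Sp}, so that no result of free probability or of the moment problem has to be assumed.

\section{Asymptotic expansions of the $R$-transform}

For $\alpha,\beta>0$, put
$$\Delta_{\alpha,\beta}=\{x+iy\,;\ |x|<-\alpha y,\ |x+iy|<\beta\}.$$
Limits at zero of a complex variable are \emph{non tangential}. That is, a limit, an $o(\cdot)$ or an $O(\cdot)$ is meant to hold in $\Delta_{\alpha,\beta}$ for every $\alpha$, with $\beta$ and the constants depending on $\alpha$. A \emph{real expansion of order $q$} of a function $f$ is a relation $f(z)=P(z)+o(z^q)$, where $P$ is a real polynomial of degree at most $q$.

Let $\mu$ be a probability measure on $\R$, with Cauchy transform $G_\mu(\zeta)=\int(\zeta-t)^{-1}\ud\mu(t)$. Define
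$$M(z)=\int\frac{\ud\mu(t)}{1-tz},\qquad g(z)=zM(z)=G_\mu(1/z).$$
For $t\in\R$ and $z\in\Delta_{\alpha,\beta}$, we have $|1-tz|\ge|z|\,|\Im(1/z)|\ge(1+\alpha^2)^{-1/2}$. Hence
\begin{equation}\label{bound}
\frac1{1-tz}\quad\text{and}\quad\frac{tz}{1-tz}=\frac1{1-tz}-1\quad\text{are bounded on }\R\times\Delta_{\alpha,\beta}.
\end{equation}
In particular $M(z)\to1$ as $z\to0$, by dominated convergence.

Near zero, $g$ has an inverse $L$, and both $g$ and $L$ preserve non tangential convergence to zero (lemma \ref{inverse}). The \emph{$R$-transform} of $\mu$ is $R_\mu(w)=1/L(w)-1/w$. Writing $z=L(w)$, this definition reads
\begin{equation}\label{exact}
w=zM(z),\qquad 1+wR_\mu(w)=M(z).
\end{equation}
Whenever $z$ and $w$ appear together below, they are related by \eqref{exact}. Thus $z\to0$ if and only if $w\to0$, and then $w/z\to1$.

Let $\NC(n)$ be the set of non crossing partitions of $\{1,\dots,n\}$. For $p\geq1$, consider the relations
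\begin{equation}\label{momcum}
a_n=\sum_{\pi\in\NC(n)}\ \prod_{V\in\pi}b_{|V|},\qquad n=1,\dots,p.
\end{equation}
Since $a_n-b_n$ is a polynomial in $b_1,\dots,b_{n-1}$, they define a bijection $(b_n)\mapsto(a_n)$ of $\R^p$. When the $a_n$ are the moments $m_n(\mu)$, the $b_n$ are by definition the \emph{free cumulants} $k_n(\mu)$. In terms of the polynomials
$$A(z)=1+\sum_{n=1}^pa_nz^n,\qquad B(w)=1+\sum_{n=1}^pb_nw^n,$$
the relations \eqref{momcum} give (lemma \ref{speicher})
\begin{equation}\label{approx}
A(z)=B(zA(z))+O(z^{p+1}).
\end{equation}

\begin{Th}[Benaych-Georges]\label{main}
Consider a probability measure $\mu$ on $\R$ and an integer $p\ge1$.

\noindent(a) If $\int|t|^p\ud\mu(t)<\infty$, then
$$R_\mu(w)=\sum_{n=1}^pk_n(\mu)w^{n-1}+o(w^{p-1}).$$

\noindent(b) Assume that $p$ is even or that the support of $\mu$ lies in a half-line. If $R_\mu$ has a real expansion of order $p-1$, then $\int|t|^p\ud\mu(t)<\infty$.
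\end{Th}

The proof consists of two lemmas. The first one passes between $R_\mu$ and $M$. In it, $\mu$ is arbitrary and the $a_n$ need not be its moments.

\begin{lem}\label{comparison}
For all real numbers $a_1,\dots,a_p,b_1,\dots,b_p$ satisfying \eqref{momcum},
\begin{equation}\label{key}
1+wR_\mu(w)-B(w)=\bigl(1+O(z)\bigr)\bigl(M(z)-A(z)\bigr)+O(z^{p+1}).
\end{equation}
In particular,
\begin{equation}\label{equiv}
R_\mu(w)=\sum_{n=1}^pb_nw^{n-1}+o(w^{p-1})\iff M(z)=A(z)+o(z^p).
\end{equation}
\end{lem}

\begin{proof}
Write $M,A$ for $M(z),A(z)$. By \eqref{exact} and \eqref{approx}, the left side of \eqref{key} is
$$M-B(zM)=(M-A)-\bigl(B(zM)-B(zA)\bigr)+O(z^{p+1}).$$
The polynomial $B$ is Lipschitz near zero, so $B(zM)-B(zA)=O(|z|\,|M-A|)$. This proves \eqref{key}, and \eqref{equiv} follows because $w/z\to1$.
\end{proof}

The second lemma passes between $M$ and the moments.

\begin{lem}[Hamburger--Nevanlinna]\label{HN}
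Let $p\ge0$ be an integer.

\noindent(i) If $\int|t|^p\ud\mu(t)<\infty$, then $M(z)=\sum_{n=0}^pm_n(\mu)z^n+o(z^p)$.

\noindent(ii) Assume that $p$ is even or that the support of $\mu$ lies in a half-line. If $M(z)=\sum_{n=0}^pa_nz^n+o(z^p)$ with real $a_n$, then $\int|t|^p\ud\mu(t)<\infty$.
\end{lem}

\begin{proof}
(i) Summing a geometric progression gives
\begin{equation}\label{rest}
M(z)-\sum_{n=0}^pm_n(\mu)z^n=z^pr(z),\qquad r(z)=\int t^p\frac{tz}{1-tz}\,\ud\mu(t),
\end{equation}
and $r(z)\to0$ by \eqref{bound} and dominated convergence.

(ii) For $y>0$, put $J_n(y)=\int\frac{t^n}{1+y^2t^2}\ud\mu(t)$. We show, for each $n\le p$ with the parity of $p$, that this integral converges absolutely and that, as $y\to0$,
\begin{equation}\label{Jn}
J_n(y)=a_n-a_{n+2}y^2+\dots\pm a_py^{p-n}+o(y^{p-n}).
\end{equation}
Since $M(-iy)=J_0(y)-iyJ_1(y)$, the first case ($n=0$ or $n=1$) is the real or the imaginary part of the hypothesis.

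Suppose \eqref{Jn} true for $n$, so that $J_n(y)\to a_n$. On the support of $\mu$, the function $t^n$ has constant sign outside a bounded interval. By dominated convergence on this interval and monotone convergence outside it, $t^n$ is integrable and $m_n(\mu)=a_n$. If $n=p$, we are done. Otherwise $J_{n+2}(y)$ converges absolutely and equals $(a_n-J_n(y))/y^2$, which gives \eqref{Jn} for $n+2$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
(a) Take $a_n=m_n(\mu)$ and $b_n=k_n(\mu)$. The right side of \eqref{equiv} holds by lemma \ref{HN} (i), hence so does the left side.

(b) Let $b_1,\dots,b_p$ be the coefficients of the expansion of $R_\mu$, and define real numbers $a_1,\dots,a_p$ by \eqref{momcum}. The left side of \eqref{equiv} holds, hence so does the right side, and lemma \ref{HN} (ii) applies.
\end{proof}

\begin{rmq}
In (b), the expansion of $R_\mu$ was only used along the curve $w=g(-iy)$, which is tangent at zero to the imaginary axis. It is therefore enough to assume it in a single set $\Delta_{\alpha,\beta}$.
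\end{rmq}

\section{Remainders and moments of odd order}

Identity \eqref{key} says more than \eqref{equiv}, and gives the remainder in part (a).

\begin{propo}\label{remainder}
If $p\ge1$ and $\int|t|^p\ud\mu(t)<\infty$, then
$$R_\mu(w)=\sum_{n=1}^pk_n(\mu)w^{n-1}+w^p\int\frac{t^{p+1}}{1-tw}\,\ud\mu(t)+O(w^p).$$
\end{propo}

\begin{proof}
Take $a_n=m_n(\mu)$ and $b_n=k_n(\mu)$. By lemma \ref{HN} (i), $w/z=M(z)=1+O(z)$. So \eqref{key} and \eqref{rest} give $1+wR_\mu(w)-B(w)=w^p\bigl(r(z)+O(w)\bigr)$. Moreover, by \eqref{bound},
$$r(z)-r(w)=\Bigl(1-\frac wz\Bigr)\int t^p\,\frac{tz}{1-tz}\,\frac1{1-tw}\,\ud\mu(t)=O(w).$$
It remains to replace $r(z)$ by $r(w)$ and to divide by $w$.
\end{proof}

In other words, the normalized remainders of $R_\mu$ and of $M$, taken at the same point $w$, differ by $O(w)$. They are thus equivalent as soon as $w$ is negligible with respect to one of them. Equivalences of this kind were obtained by Hazra and Maulik \cite[Theorems 2.1--2.4 and Section 5]{HM} in their study of regularly varying tails.

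We now determine what becomes of part (b) for odd $p$, without any hypothesis on the support. The two conditions below are those which govern the odd derivatives at zero of a Fourier transform, by the work of Zygmund \cite{Zy} and Pitman \cite{Pi}. For $p=1$, they are the conditions of the weak law of large numbers, whose free version is in \cite{BP96}.

\begin{propo}\label{odd}
Let $p\geq1$ be odd. Then $R_\mu$ has a real expansion of order $p-1$ if and only if, as $x\to+\infty$,
$$\tau(x):=x^p\mu(\{|t|>x\})\to0\qquad\text{and}\qquad\int_{[-x,x]}t^p\,\ud\mu(t)\ \text{ has a finite limit.}$$
\end{propo}

\begin{proof}
By \eqref{equiv}, $R_\mu$ has a real expansion of order $p-1$ if and only if $M$ has one of order $p$. In that case $\mu$ has a moment of the even order $p-1$, by lemma \ref{HN} (ii). It also has one if $\tau(x)\to0$. So we may assume that this moment exists, and write
$$M(z)=\sum_{n=0}^{p-1}m_n(\mu)z^n+z^pI(z),\qquad I(z)=\int\frac{t^p}{1-tz}\,\ud\mu(t).$$
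Here $zI(z)\to0$ by lemma \ref{HN} (i). Hence $M$ has a real expansion of order $p$ if and only if $I$ has a real limit at zero. Put
$$T(x)=-\Im I(-i/x)=\int\frac{x\,t^{p+1}}{x^2+t^2}\,\ud\mu(t).$$
The integrand is at least $t^{p+1}/(2x)$ for $|t|\le x$, and at least $xt^{p-1}/2$ for $|t|>x$. So $\tau(x)\le2T(x)$ and, for $x=1/|z|$, \eqref{bound} gives
\begin{equation}\label{trunc}
I(z)-\int_{[-x,x]}t^p\,\ud\mu(t)=\int_{|t|\le x}\frac{t^{p+1}z}{1-tz}\,\ud\mu(t)+\int_{|t|>x}\frac{t^p}{1-tz}\,\ud\mu(t)=O(T(x)).
\end{equation}
If $I$ has a real limit, then $T(x)\to0$, and both conditions follow.

Conversely, assume the two conditions. Then $\tau$ is bounded. The function $\varphi(u)=u^{p+1}/(1+u^2)$ satisfies $0\le\varphi'(u)\le(p+1)u^p/(1+u^2)$ for $u\ge0$. By Fubini's theorem and dominated convergence,
$$T(x)=x^p\int\varphi(|t|/x)\,\ud\mu(t)=\int_0^\infty\frac{\varphi'(u)}{u^p}\,\tau(xu)\,\ud u\le(p+1)\int_0^\infty\frac{\tau(xu)}{1+u^2}\,\ud u\longrightarrow0.$$
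By \eqref{trunc}, $I$ has a real limit.
\end{proof}

For example, a symmetric measure such that $\tau(x)=1/\log x$ for large $x$ satisfies both conditions and has no moment of order $p$. Thus, for every odd $p$, part (b) of the theorem fails if the hypothesis on the support is simply removed.

\section*{Appendix: inversion in $\Delta_{\alpha,\beta}$ and non crossing partitions}

The first lemma only ensures that $R_\mu$ is defined. It is contained in \cite[Proposition 5.4 and Corollary 5.5]{BV}.

\begin{lemapp}\label{inverse}
There is an analytic function $L$, whose domain contains a set $\Delta_{\alpha,\beta}$ for every $\alpha$, such that $g(L(w))=w$ and $L(g(z))=z$ near zero in every cone. Both $g$ and $L$ preserve non tangential convergence to zero.
\end{lemapp}

\begin{proof}
Put $h(z)=z-g(z)$, so that $h(z)=o(z)$. By \eqref{bound} and dominated convergence,
$$\frac{h(z)-h(z')}{z-z'}=1-\int\frac{\ud\mu(t)}{(1-tz)(1-tz')}\longrightarrow0$$
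when $z\ne z'$ tend to zero in a fixed cone. Given $\alpha$, we can thus choose $\beta$ such that $h$ is $\frac12$-Lipschitz on $\Delta_{2\alpha,\beta}$. In particular $g$ is injective on this set.

There is $\delta\in(0,1)$ such that, for all small $w\in\Delta_{\alpha,\beta}$, the closed disc $D$ with center $w$ and radius $\delta|w|$ lies in $\Delta_{2\alpha,\beta}$. For small $w$, we also have $|h(w)|\le\delta|w|/2$, so $z\mapsto w+h(z)$ is a contraction of $D$ into itself. Its fixed point $L(w)$ satisfies $g(L(w))=w$, lies in $\Delta_{2\alpha,\beta}$, and has modulus at most $2|w|$.

The function $L$ is analytic, as the inverse of an injective analytic function. By injectivity of $g$, the functions obtained for two values of $\alpha$ agree near zero, so they define a single function. Finally, if $z\to0$ in a cone, then $g(z)=z(1+o(1))$ tends to zero in a wider cone, and $L(g(z))=z$ by injectivity again.
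\end{proof}

The second lemma is the recursion of \cite{Sp}, with its usual proof.

\begin{lemapp}\label{speicher}
If \eqref{momcum} holds, the polynomial $A(z)-B(zA(z))$ is divisible by $z^{p+1}$.
\end{lemapp}

\begin{proof}
The constant term is zero. Let $1\le n\le p$. To choose $\pi\in\NC(n)$, first choose the class of $1$, say with $s$ elements. These are followed by $s$ gaps, of lengths $i_1,\dots,i_s\ge0$ with sum $n-s$. Then choose a non crossing partition of each gap. Hence, with $a_0=1$,
$$a_n=\sum_{s=1}^nb_s\sum_{i_1+\dots+i_s=n-s}a_{i_1}\cdots a_{i_s},$$
and the right side is the coefficient of $z^n$ in $B(zA(z))$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ak} N. I. Akhiezer, \emph{The classical moment problem and some related questions in analysis}, Oliver \& Boyd, Edinburgh, 1965.

\bibitem{BG} F. Benaych-Georges, Taylor expansions of $R$-transforms, application to supports and moments, \emph{Indiana Univ. Math. J.} \textbf{55} (2006), 465--482; arXiv:math/0410459.

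\bibitem{BP96} H. Bercovici and V. Pata, The law of large numbers for free identically distributed random variables, \emph{Ann. Probab.} \textbf{24} (1996), 453--465.

\bibitem{BP} H. Bercovici and V. Pata, Stable laws and domains of attraction in free probability theory, with an appendix by P. Biane, \emph{Ann. of Math.} \textbf{149} (1999), 1023--1060.

\bibitem{BV} H. Bercovici and D. Voiculescu, Free convolution of measures with unbounded support, \emph{Indiana Univ. Math. J.} \textbf{42} (1993), 733--773.

\bibitem{HM} R. S. Hazra and K. Maulik, Free subexponentiality, \emph{Ann. Probab.} \textbf{41} (2013), 961--988.

\bibitem{MS} M. Maejima and N. Sakuma, The Berry--Esseen estimate in the free central limit theorem, arXiv:2608.05866 (2026).

\bibitem{Pi} E. J. G. Pitman, On the derivatives of a characteristic function at the origin, \emph{Ann. Math. Statist.} \textbf{27} (1956), 1156--1160.

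\bibitem{Sp} R. Speicher, Multiplicative functions on the lattice of non-crossing partitions and free convolution, \emph{Math. Ann.} \textbf{298} (1994), 611--628.

\bibitem{Zy} A. Zygmund, A remark on characteristic functions, \emph{Ann. Math. Statist.} \textbf{18} (1947), 272--276.

\end{thebibliography}

\end{document}
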